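\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Arikan}{Ar\i kan}

\begin{document}
\title{Polar-like Codes That Reach the Hypotenuse in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over every discrete memoryless channel, we construct polar-like codes that are encoded and decoded in $O(N)$ time on a word RAM. For any $t\ge1$ with $n=N/t\ge4$, the block length $N$, code rate $R$, and error probability $P$ satisfy
\[
P\le e^{-t},\qquad R\ge \text{Capacity}-n^{-1/2+O(1/\log\log n)}.
\]
All constants depend on the channel only, and the codes can be sampled in polynomial time.

In particular, $(P,R)=\bigl(\exp(-N^{\beta'}),\ \text{Capacity}-N^{-1/\mu'+o(1)}\bigr)$ is possible in linear time on the whole triangle $\beta'+2/\mu'\le1$. The previous records were $O(N\log N)$ for its interior and $O(N\log\log N)$ for its left edge.

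We also prove a converse. On the erasure channel, a channel tree whose kernels have size at most $\ell$ must lose a factor $n^{\Omega(1/\log\ell)}$. The best scaling exponent with such kernels is $2+\Theta(1/\log\ell)$.
\end{abstract}

\section{Introduction}

A block code is judged by its length $N$, its rate $R$, its error probability $P$, and the time needed to encode and decode it. Let $C$ be the Shannon capacity of the channel. Following Wang and Duursma \cite{WD18}, we summarize a family of codes by the pair
\[
(\beta',1/\mu')=\Bigl(\liminf_{N\to\infty}\frac{\log(-\log P)}{\log N},\
\liminf_{N\to\infty}\frac{-\log(C-R)}{\log N}\Bigr).
\]
For channels of positive dispersion, the possible pairs form the following triangle \cite{AW14,PV10}.
\[
\begin{tikzpicture}[scale=3]
\draw(0,0)node[left]{$(0,0)$}--(0,.5)node[left]{$(0,1/2)$}--(1,0)node[right]{$(1,0)$}--cycle;
\end{tikzpicture}
\]
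The top corner is the scaling exponent regime, the right corner is the error exponent regime, and the rest is the moderate deviations regime. This work asks how much time it takes to reach these points, and how fast the hypotenuse can be approached.

\subsection{The Records}

The main theorem of \cite{WD18} (Theorem 5 there) starts from a kernel with a known scaling exponent. It returns a region bounded by the Cram\'er function of the partial distances. With two kernels, the region fills the triangle on the binary erasure channel (BEC). Later works extended this as follows.
\begin{center}
\begin{tabular}{llll}
Work & Channels & Pairs $(\beta',1/\mu')$ & Time\\\hline
\cite[Corollary 10]{WD18} & BEC & hypotenuse & slightly above $N\log N$\\
\cite{GRY19} & binary symmetric-output & near $(0,1/2)$ & $O(N\log N)$\\
\cite{WD21a} & all & interior & $O(N\log N)$\\
\cite{Wang21}, after \cite{WD21b} & all & $\beta'=0$, $1/\mu'<1/2$ & $O(N\log\log N)$\\
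Theorem \ref{thm:channel} below & all & closed triangle & $O(N)$
\end{tabular}
\end{center}

In the earlier rows, the hidden constants grow as the hypotenuse is approached. The savings from pruning in \cite[Corollary 7.6]{Wang21} disappear once $\beta'>0$. The codes of \cite{WD21a} come with no efficient construction, and \cite{GRY19} asks for one over general channels.

Linear-time codes at a fixed gap $C-R$ are classical, with a constant that depends on the gap \cite{GI05}. On the BEC the constant can be made independent of the gap \cite{PSU05}. Reed--Muller codes were recently shown to reach $(0,1/2)$ on the BEC under MAP decoding \cite{RM26}.

\subsection{What Is Proved Here}

Theorem \ref{thm:channel} reaches the closed triangle in linear time on every channel, with one constant for all three regimes. It needs no hypothesis on a scaling exponent or a Cram\'er function. Its $o(1)$ term is explicit, and its construction is randomized polynomial time.

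The linear bound uses a lookup table. Without the table, the same rate and error probability cost $O(N\log\log N)$ arithmetic operations (Section \ref{sec:table}).

We do not match random codes up to a constant factor in the gap. Theorem \ref{thm:converse} shows that channel trees with small kernels cannot do so.

\section{Preliminary}

Logarithms are binary. The letter $c$ denotes positive constants that depend at most on the source or the channel, and its value may change between occurrences. Throughout,
\[
t\ge1,\qquad n:=N/t\ge4,\qquad \delta_c(n):=n^{-1/2+c/\log\log n}.
\]
Any fixed power of $\log n$ can be absorbed into $\delta_c(n)$ by increasing $c$. Error probabilities are averaged over uniform messages.

\subsection{Model of Computation}

Time means the worst-case number of steps on a RAM with $O(\log N)$-bit words. Integer arithmetic, bit operations, and memory accesses cost one step each. Every message bit and every channel symbol occupies its own word. The description of the code, $O(N)$ words, is held in memory.

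For claims about construction, we assume that the fixed probabilities (of the source, or of the channel and an optimal input) can be computed to any number of digits in polynomial time, and that we know which of them are zero.

\subsection{Sources and Their Parameters}

A \emph{binary source} $V=(X;Y)$ is a bit $X$, not necessarily uniform, together with finite side information $Y$. Let $D:=\Pr\{X=0\mid Y\}-\Pr\{X=1\mid Y\}$, and define
\[
H(V):=H(X\mid Y),\qquad Z(V):=\E\sqrt{1-D^2},\qquad T(V):=\E|D|.
\]
The best guess of $X$ errs with probability $p_e=(1-T)/2$. Concavity gives
\begin{equation}\label{eq:basic}
1-H\le T,\qquad Z\le\sqrt{1-T^2}\le2\sqrt{p_e}.
\end{equation}
We measure how polarized $V$ is, toward either end, by
\[
\lambda(V):=-\log\min\bigl(Z(V),T(V)\bigr),\qquad L(V):=\max\bigl(\lambda(V),100\bigr).
\]

\subsection{Kernels and Trees}

A \emph{kernel} of size $\ell$ is an invertible $\ell\times\ell$ matrix $G$ over $\F_2$. Take $\ell$ independent copies of $V$ and put $U=GX^\ell$. The \emph{children} of $V$ are the sources $V^{(j)}:=(U_j;Y^\ell,U_{<j})$ for $j=1,\dots,\ell$.

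Repeating this, with a possibly different kernel at each vertex, produces a tree. The \emph{span} $M_v$ of a vertex $v$ is the product of the kernel sizes above it. We write $H_v,Z_v,T_v,\lambda_v,L_v$ for the parameters of the source at $v$. By the chain rule,
\begin{equation}\label{eq:chain}
\sum_{v\text{ leaf}}\frac1{M_v}=1,\qquad \sum_{v\text{ leaf}}\frac{H_v}{M_v}=H(V).
\end{equation}

\subsection{\Arikan's Kernel}

This is the kernel $U_1=X_1+X_2$, $U_2=X_2$ \cite{Ari09,Ari10}. The next lemma is standard; see also \cite{Wang21}.

\begin{lem}\label{lem:arikan}
Under \Arikan's kernel, one child has $\lambda\ge2\lambda(V)$ and the other has $\lambda\ge\lambda(V)-1$.
\end{lem}
\begin{IEEEproof}
Let $a_x=\Pr\{X_1=x,Y_1=y_1\}$ and $b_x=\Pr\{X_2=x,Y_2=y_2\}$. Then $Z=2\sum_{y_1}\sqrt{a_0a_1}$ and $T=\sum_{y_1}|a_0-a_1|$. The first child has the probability pair $(a_0b_0+a_1b_1,\ a_0b_1+a_1b_0)$. The second has the two pairs $(a_0b_0,a_1b_1)$ and $(a_1b_0,a_0b_1)$. Hence $T(V^{(1)})=T^2$ and $Z(V^{(2)})=Z^2$. Moreover,
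\begin{align*}
\sqrt{(a_0b_0+a_1b_1)(a_0b_1+a_1b_0)}&\le(a_0+a_1)\sqrt{b_0b_1}+(b_0+b_1)\sqrt{a_0a_1},\\
|a_0b_0-a_1b_1|+|a_1b_0-a_0b_1|&\le|a_0-a_1|(b_0+b_1)+(a_0+a_1)|b_0-b_1|.
\end{align*}
Summing over $y_1,y_2$ gives $Z(V^{(1)})\le2Z$ and $T(V^{(2)})\le2T$.
\end{IEEEproof}

\subsection{Random Kernels}

A random kernel leaves about $\sqrt\ell$ children unpolarized \cite{FHMV17,GRY19,WD21a}. We need a form of this fact that loses no logarithm.

\begin{lem}\label{lem:random}
There is an absolute constant $c_0\ge1$ such that, for every binary source $V$ and a uniformly random kernel of any size $\ell\ge2$,
\[
\E\sum_{j=1}^\ell L(V^{(j)})^{-2}\le c_0\sqrt\ell,\qquad
\E\,\frac1\ell\sum_{j=1}^\ell L(V^{(j)})^{-1/4}\le c_0\ell^{-1/4}.
\]
\end{lem}
\begin{IEEEproof}
All constants in this proof are absolute. Fix $j$, and put $H=H(V)$, $u=|j-\ell H|\le\ell$, and $\xi=u^2/\ell\le u$. Write $p(x\mid y)$ for the posterior of $X^\ell$, and let $S=-\log p(X^\ell\mid Y^\ell)$. Then $S$ is a sum of $\ell$ independent copies of a variable $\iota\ge0$ with mean $H$ and $\E2^{\iota/2}\le\sqrt2$. Bernstein's inequality gives
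\[
\Pr\{|S-\ell H|\ge u/2\}\le2\cdot2^{-c\xi}.
\]
We also use that $Gx$ is uniform on the nonzero vectors whenever $x\ne0$.

Suppose $j\ge\ell H$. List the at most $2^{\ell H+u/2}$ vectors with $p(x\mid y)\ge2^{-\ell H-u/2}$. Each wrong vector agrees with $U_{<j}$ with probability at most $2^{1-j}$. Guessing from the list therefore shows
\[
\E\,p_e(V^{(j)})\le2\cdot2^{-c\xi}+2^{1-u/2}.
\]
By \eqref{eq:basic} and Jensen's inequality, this bounds $\E Z(V^{(j)})$.

Suppose $j<\ell H$. We have
\[
T(V^{(j)})=\E_{Y^\ell}\sum_{a\in\F_2^{j-1}}\Bigl|\sum_{x:(Gx)_{<j}=a}(-1)^{(Gx)_j}p(x\mid Y^\ell)\Bigr|.
\]
The vectors with $p>2^{-\ell H+u/2}$ contribute at most $\Pr\{S<\ell H-u/2\}$. For the others, fix $y$ and apply Cauchy--Schwarz. The square of the sum over $a$ is at most
\[
2^{j-1}\sum_{x,x'}p(x\mid y)\,p(x'\mid y)\,\mathbf 1\{(G(x+x'))_{<j}=0\}\,(-1)^{(G(x+x'))_j}.
\]
Terms with $x\ne x'$ have nonpositive mean. The diagonal is at most $2^{j-1-\ell H+u/2}\le2^{-u/2}$. Hence $\E T(V^{(j)})\le2\cdot2^{-c\xi}+2^{-u/4}$.

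In both cases, $\E2^{-\lambda(V^{(j)})}\le c\,2^{-c'\xi}$ for some $c'>0$. By Markov's inequality, $\lambda(V^{(j)})\le c'\xi/2$ has probability at most $c\,2^{-c'\xi/2}$. Therefore
\[
\E L(V^{(j)})^{-2}\le c\,(1+u^2/\ell)^{-2}.
\]
Summing over $j$ proves the first claim. Jensen's inequality gives $\E L(V^{(j)})^{-1/4}\le c\,\ell^{1/4}(1+u)^{-1/2}$, and averaging over $j$ proves the second.
\end{IEEEproof}

\subsection{Checksums}

The next lemma is expander decoding \cite{SS96}, in the large-alphabet form of \cite{JXHC09}. Packing bits into symbols is what keeps the time linear at very small redundancy.

\begin{lem}\label{lem:checksum}
Let $\tau\ge1$ and $m\le n\tau$ be integers. One can sample in polynomial time a linear map $\sigma$ from $m$ bits to $O(\tau\log^4n)$ bits that has the following property with probability at least $1-n^{-6}$. Every $x$ can be recovered from $\sigma(x)$ and any $x'$ within Hamming distance $\tau$ of $x$. Computing $\sigma$ and recovering both take time $O(m+\tau\log^4n)$.
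\end{lem}
\begin{IEEEproof}
Let $d=8\lceil\log n\rceil$, and pack the bits into $m'=\lceil m/d\rceil$ symbols of $d$ bits. Prepare $d$ rows of $r=2^{20}d^2\tau$ buckets, each bucket having $B=\lceil m'/r\rceil$ slots. In each row independently, inject the symbols into the slots at random. Let $\sigma$ list the XOR of the symbols in each bucket.

Fix a set of $s\le2\tau$ symbols and expose its $ds$ placements one at a time. Each lands in a bucket already used by the set with probability at most $2s/r$. The probability that some set of size $s$ has $ds/8$ or more such collisions is at most
\[
\Bigl(\frac{en\tau}s\,2^d\Bigl(\frac{2s}r\Bigr)^{d/8}\Bigr)^s\le(2n\,2^{-d})^s\le(2n^{-7})^s.
\]
These bounds sum to at most $n^{-6}$. Outside this event, every set of $s\le2\tau$ symbols has at least $3ds/4$ \emph{private} buckets, meaning buckets that contain exactly one member of the set.

To recover $x$, form the residual $\sigma(x)+\sigma(x')$. It has at most $d\tau$ nonzero buckets; abort if it has more. While some symbol sees the same nonzero value in more than half of its buckets, add that value to the symbol and update the residual. Each step lowers the number of nonzero buckets, so there are at most $d\tau$ steps.

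Suppose the current error affects $s$ symbols, with $1\le s\le2\tau$. Its private buckets are nonzero, so $s\le4\tau/3$, and the next step keeps $s\le2\tau$. Also, some wrong symbol has at least $3d/4$ private buckets, so a step is available. The procedure thus ends with $s=0$.

Examining a symbol takes $O(d)$ time by majority vote. Examine every symbol once, and after each step queue the at most $dB$ symbols that share a changed bucket. The total is $O(dm'+\tau d^3B)=O(m+\tau d^3)$.
\end{IEEEproof}

\subsection{Shaping}

The last tool is a finite-precision form of the interval algorithm \cite{HH97}.

\begin{lem}\label{lem:shape}
Let $Q$ be a distribution of full support on a finite set $\mathcal X$. Let $N$ be large and $N'\le N$. There is an algorithm that reads a bit stream and outputs $x\in\mathcal X^{N'}$ and an integer $0\le a<2N^2$, such that:
\begin{enumerate}
\item if the stream is uniform, each $x$ has probability at most $2Q^{N'}(x)$;
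\item at least $-\log Q^{N'}(x)-1$ bits are read;
\item the bits read can be recovered from $(x,a)$.
\end{enumerate}
Both directions take time $O(N'+\log N)$.
\end{lem}
\begin{IEEEproof}
Start with $(a,A)=(0,1)$. To produce a letter, first replace $(a,A)$ by $(2a+\text{next bit},2A)$ until $A\ge N^2$. Then cut $\{0,\dots,A-1\}$ into consecutive intervals, one for each letter $q$, of lengths within $3$ of $AQ(q)$. This needs $O(\log N)$ digits of $Q$. Output the letter whose interval $I$ contains $a$. Replace $a$ by its offset in $I$, and $A$ by $|I|$.

By induction, $A$ and the number of bits read are functions of the letters output so far. Given these letters, $a$ is uniform on $\{0,\dots,A-1\}$. So $x$ has probability $\prod|I|/A\le(1+O(N^{-2}))^{N'}Q^{N'}(x)$, which gives 1).

The final value of $A$ equals $2^{\#\text{bits read}}\prod|I|/A$ and is at least $1$. This gives 2). For 3), recompute the intervals from $x$ and undo the steps in reverse order. Each letter shrinks $A$ by a bounded factor, so $O(N'+\log N)$ bits are read.
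\end{IEEEproof}

\section{The Prune-Pool-Patch Template}\label{sec:template}

The template does not try to make any synthetic channel as reliable as $e^{-t}$.

\medskip\noindent\textbf{Prune.}
Grow a tree with spans up to about $n$. Stop at a vertex once $Z$ or $T$ is below $n^{-3}$. The tree will have only about $\sqrt n$ vertices.

\medskip\noindent\textbf{Pool.}
Feed all $N$ symbols into this one tree, so that vertex $v$ receives about $N/M_v$ independent copies of its source.

\medskip\noindent\textbf{Patch.}
Protect each reliable leaf by one checksum that corrects $t$ errors among all its copies.

\medskip
Every vertex wastes about $t$ bits. The total waste is about $t\sqrt n=\sqrt{Nt}$, which is the hypotenuse.

\subsection{A Brief History}

Pruning goes back to \cite{AK11}. Its effect on time is analyzed in \cite{WD21b,Wang21}. The size of a pruned tree is related to the scaling exponent in \cite{MHCG21}, in order to bound latency. Outer codes on synthetic channels appear in \cite{BJE10,MEKLK14,GB17}. Vertex-dependent kernels come from \cite{YB15} and are used in \cite{GRY19,WD21a}. Potential functions are the usual tool for scaling exponents \cite{MHU16}, and tabulating blocks of logarithmic size is the four Russians method \cite{ADKF70}.

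Two points are new here. We pay for outer codes once per leaf of the \emph{pruned} tree, so that the count of vertices controls the whole tradeoff. We also mix kernel sizes under a potential that is polynomial in $\log(1/Z)$, which bounds the size and the cost of the tree together.

\subsection{The Tree}\label{sec:tree}

Let $V$ be a binary source with side alphabet $\mathcal Y$, and let $n$ be large. Put $\Lambda:=3\log n+1$. At the root, apply a random kernel of size
\[
\ell_0:=\Bigl\lfloor\frac{\log n}{4\log(2|\mathcal Y|)}\Bigr\rfloor .
\]
A vertex with $M_v>n$ is a \emph{cut} leaf. Every other non-root vertex receives a label whose condition it satisfies, and is then treated accordingly.
\begin{center}
\begin{tabular}{lll}
Label & Condition & Action\\\hline
good & $Z_v\le n^{-3}$ & stop\\
bad & $T_v\le n^{-3}$ & stop\\
edge & $99\le\lambda_v\le\Lambda$ & apply \Arikan's kernel\\
middle & $\lambda_v\le100$ & apply a fresh random kernel of size $\max(2,\lfloor\frac1{16}\log M_v\rfloor)$
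\end{tabular}
\end{center}
The conditions overlap. A valid label can therefore be chosen from estimates of $Z_v$ and $T_v$ with additive error $n^{-4}$. Any rule for choosing among valid labels is allowed.

All kernels have size at most $\log n$. Hence all spans are at most $n^2$, and by \eqref{eq:chain} there are at most $2n^2$ vertices.

\section{Main Results: To Reach the Hypotenuse in Linear Time}

Each of the first three statements implies the next among them. The fourth is the converse.

\begin{lem}\label{lem:tree}
With probability at least $1/2$, the tree of Section \ref{sec:tree} satisfies
\[
\text{(a)}\ \ \#\{\text{vertices}\}\le n\,\delta_c(n),\qquad
\text{(b)}\ \sum_{v\text{ edge}}\frac1{M_v}\le c,\qquad
\text{(c)}\ \sum_{v\text{ middle}}M_v^{-7/8}\le c.
\]
\end{lem}

\begin{thm}\label{thm:source}
For every pair $(X,Y)$ of finite random variables there is a constant $c$ such that the following holds whenever $t\ge1$ and $n=N/t\ge4$. One can compress $N$ independent copies of $X$ into at most
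\[
N\bigl(H(X\mid Y)+\delta_c(n)\bigr)
\]
bits, from which a decompressor that sees the copies of $Y$ recovers them with probability at least $1-e^{-t}$. Both directions take time at most $cN$. A randomized polynomial-time algorithm outputs such a scheme with probability at least $1-n^{-3}$.
\end{thm}

\begin{thm}\label{thm:channel}
For every discrete memoryless channel, of capacity $C$, there is a constant $c$ such that the following holds whenever $t\ge1$ and $n=N/t\ge4$. There is a block code of length $N$ with
\[
R\ge C-n^{-1/2+c/\log\log n},\qquad P\le e^{-t},\qquad
\text{encoding and decoding time}\le cN.
\]
A randomized polynomial-time algorithm outputs such a code with probability at least $1-1/n$.
\end{thm}

For the converse, a \emph{tree code} of length $N$ over BEC$(z)$ consists of two things. The first is a finite tree of binary kernels whose spans all divide $N$. The second is a binary linear outer code of length $m_v:=N/M_v$ at each leaf. A leaf is \emph{frozen} if its outer code is zero. Every vertex is again an erasure channel, with erasure probability $z_v$. The successive decoder is \emph{stuck} if, given the earlier leaves, the erasures at some leaf cover a nonzero outer codeword.

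\begin{thm}\label{thm:converse}
Let $0<z<1$. Suppose a tree code over BEC$(z)$ has kernels of size between $2$ and $\ell$, gets stuck with probability at most $e^{-t}$, and satisfies
\begin{equation}\label{eq:hyp}
\sum_{v\text{ unfrozen leaf}}m_vz_v\le t.
\end{equation}
Then
\[
C-R\ge\frac{z(1-z)}3\,(\ell n)^{-1/2+1/(12\log\ell)}-\frac4{3n}.
\]
\end{thm}

Condition \eqref{eq:hyp} says that the tree leaves at most $t$ erasures, on average, to the outer codes. Some such condition is necessary, since an outer code placed at the root could be any linear code. Good leaves in our template satisfy it with room to spare.

In the polar-like codes of \cite{WD18} with binary kernels, each leaf is frozen or uncoded. There $P$ is defined as the left side of \eqref{eq:hyp}, so $P\le e^{-t}$ implies both hypotheses.

\section{Prove Lemma \ref{lem:tree} by Two Potentials}\label{sec:pftree}

\subsection{First record what one step does}

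At a middle vertex, $L_v=100$. At an edge vertex, $0.99L_v\le\lambda_v$ and $L_v\le\Lambda$. By Lemma \ref{lem:arikan}, the two children of an edge vertex have
\begin{equation}\label{eq:edge}
L\ge1.98L_v\qquad\text{and}\qquad L\ge0.99L_v,
\end{equation}
in some order.

\subsection{Second count middle ancestors}

Let $b_v$ be the number of middle vertices strictly above a non-root vertex $v$, and write $M=M_v\ge4$. Spans at least double at each step. So at most $\sqrt{\log M}+1$ ancestors have span at most $2^{\sqrt{\log M}}$. Every other middle ancestor multiplies the span by at least $\max(2,\lfloor\sqrt{\log M}/16\rfloor)$. Hence
\begin{equation}\label{eq:b}
b_v\le c\log M_v/\log\log M_v.
\end{equation}

\subsection{Third estimate the size and the middle cost}

Let $K:=2\cdot10^4c_0$, and define
\[
\Psi_v:=K^{-b_v}M_v^{-1/2}L_v^{-2}.
\]
Consider the sum of $\Psi$ over the children of a vertex $v$.
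\begin{itemize}
\item If $v$ is the root, its mean is at most $c_0$ by Lemma \ref{lem:random}.
\item If $v$ is middle, its conditional mean is at most $10^4c_0\Psi_v/K=\Psi_v/2$ by Lemma \ref{lem:random}.
\item If $v$ is edge, it is at most $2^{-1/2}(1.98^{-2}+0.99^{-2})\Psi_v\le0.91\Psi_v$ by \eqref{eq:edge}.
\end{itemize}
Summing over depths gives $\E\sum_{v\ne\text{root}}\Psi_v\le12c_0$. So with probability at least $3/4$,
\begin{equation}\label{eq:psi}
\sum_{v\ne\text{root}}\Psi_v\le48c_0.
\end{equation}

An edge or middle vertex has $M_v\le n$ and $L_v\le\Lambda$. By \eqref{eq:b}, it has $\Psi_v\ge n^{-1/2-c/\log\log n}\Lambda^{-2}$. It also has at most $\log n$ children. Thus \eqref{eq:psi} implies (a).

At a middle vertex, $M_v^{-7/8}=10^4K^{b_v}M_v^{-3/8}\Psi_v\le c\Psi_v$, again by \eqref{eq:b}. Thus \eqref{eq:psi} implies (c).

\subsection{Fourth estimate the edge cost}

Let $g_v:=\log(1+\Lambda/L_v)\ge0$. A middle vertex has the largest possible value of $g$, so its children have no larger value.

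At an edge vertex, $\Lambda/L_v\ge1$. By \eqref{eq:edge}, one child lowers $g$ by at least $\log\frac2{1+1/1.98}>0.4$. The other raises it by at most $\log\frac1{0.99}<0.02$. The average drop exceeds $1/6$. Telescoping $g_v/M_v$ down the tree gives
\begin{equation}\label{eq:g}
\frac16\sum_{v\text{ edge}}\frac1{M_v}\le\frac1{\ell_0}\sum_{v\text{ child of the root}}g_v.
\end{equation}
Since $\log(1+x)\le6x^{1/4}$, Lemma \ref{lem:random} bounds the mean of the right side by $6c_0(\Lambda/\ell_0)^{1/4}\le c$. So (b) holds with probability at least $3/4$. This finishes the proof of Lemma \ref{lem:tree}.

\section{Prove Theorem \ref{thm:source} by the Prune-Pool-Patch Template}

\subsection{First reduce to bits}

If $n$ is bounded, enlarge $c$ and do not compress. So assume $n$ is large.

Write $X$ as a fixed number of bits $X_1,X_2,\dots$, and treat the binary sources $(X_i;Y,X_{<i})$ in order. Their conditional entropies sum to $H(X\mid Y)$. It thus suffices to handle one binary source $V$, with error probability at most $e^{-t}/n$ and construction failure probability at most $n^{-4}$.

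Fix a tree that satisfies (a)--(c). By (a), it has at most $n$ vertices. Put $\tau=\lceil t\rceil$ and $m_v=\lfloor N/M_v\rfloor$.

\subsection{Second describe the compressor}

The root receives the $N$ source bits, and in general $v$ receives $m_v$ bits. An internal vertex with a kernel $G$ of size $\ell$ splits its bits into $\lfloor m_v/\ell\rfloor$ groups of $\ell$. It outputs the leftover bits, applies $G$ to each group, and passes the $j$th bit of every result to its $j$th child.

A bad or cut leaf outputs its bits. A good leaf outputs their checksum from Lemma \ref{lem:checksum}. The groups are disjoint, so the bits at $v$, with their side information, are $m_v$ independent copies of the source at $v$.

\subsection{Third describe the decompressor}

The decompressor visits the tree depth first, taking children in order. For each bit at $v$ it holds two \emph{weights} $w(0)$ and $w(1)$. Here $w(b)$ is the joint probability that the bit equals $b$ and that its side information takes the observed value.

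At an internal vertex, it reads the leftover bits from the compressed string. Then, for $j=1,\dots,\ell$, it computes for each group
\begin{equation}\label{eq:sc}
w^{(j)}(b)=\sum_{x:\ (Gx)_{<j}=\hat u_{<j},\ (Gx)_j=b}\ \prod_{i=1}^\ell w_i(x_i)
\end{equation}
and calls the $j$th child, which returns $\hat u_j$ for every group. Finally it applies $G^{-1}$.

At a bad or cut leaf, it reads the bits. At a good leaf, it chooses the heavier value for each bit and corrects the result with the checksum.

Weights are stored in floating point with $\kappa=O(\log n)$ significant bits. Nonzero weights at $v$ lie between $2^{-O(M_v)}$ and $1$, so the exponents also have $O(\log n)$ bits.

Formula \eqref{eq:sc} has no subtraction, and $2^\ell\le n$. So if the logarithms of the nonzero weights at a vertex are off by at most $\eta$, those at its children are off by at most $\ell\eta+O(n2^{-\kappa})$. By induction, the error at $v$ is $O(nM_v2^{-\kappa})$. A suitable $\kappa$ makes this smaller than any fixed inverse power of $n$.

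\subsection{Fourth estimate the length}

Each type of vertex has its own bound on the number of output bits.
\begin{itemize}
\item An internal vertex outputs fewer than $\log n$ bits.
\item A cut leaf outputs $m_v<t$ bits.
\item A good leaf outputs $O(t\log^4n)$ bits.
\item A bad leaf outputs $m_v\le m_vH_v+Nn^{-3}\le NH_v/M_v+t$ bits, by \eqref{eq:basic}.
\end{itemize}
By \eqref{eq:chain} and (a), the total is at most
\[
NH(V)+O(t\log^4n)\cdot n\,\delta_c(n)\le N\bigl(H(V)+\delta_{c'}(n)\bigr)
\]
for a larger constant $c'$.

\subsection{Fifth estimate the error probability}

Let a genie supply the true bits of the earlier leaves. The real decompressor fails only if the genie-aided one fails at some good leaf.

At such a leaf, rounding is small enough that each chosen value $\hat b$ satisfies $w(1-\hat b)\le2w(\hat b)$ for the exact weights. Hence a bit is wrong with probability at most $\sum\sqrt{2w(0)w(1)}\le Z_v\le n^{-3}$, where the sum runs over the side information. These events are independent across the $m_v\le n\tau$ copies. More than $\tau$ errors therefore occur with probability at most
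\[
\binom{m_v}{\tau+1}n^{-3(\tau+1)}\le(e/n^2)^{\tau+1}.
\]
Summing over at most $n$ leaves gives less than $e^{-t}/n$.

\subsection{Sixth estimate the time}

At the root, tabulate \eqref{eq:sc} as a function of $(y_1,\dots,y_{\ell_0},\hat u_{<j},b)$. The table has at most $2(2|\mathcal Y|)^{\ell_0}\le2n^{1/4}$ entries. Tabulate $G$ and $G^{-1}$ as well. A group's table index is formed once in $O(\ell_0)$ time and updated in $O(1)$ time for each $j$. So the root costs $O(N)$.

An edge vertex costs $O(N/M_v)$. A middle vertex evaluates \eqref{eq:sc} by enumeration, in $O(\ell2^\ell)=O(M_v^{1/8})$ steps per bit, so it costs $O(NM_v^{-7/8})$. By (b) and (c), all these vertices together cost $O(N)$.

A leaf costs $O(N/M_v+t\log^4n)$, and bookkeeping costs $O(\log^2n)$ per vertex. By \eqref{eq:chain} and (a), these also sum to $O(N)$. The bounds hold even after a decoding error. The same count shows that the description has $O(N)$ words.

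\subsection{Seventh we announce the code}

It remains to find the tree. The parameters $Z_v$ and $T_v$ are the means of
\[
\frac{2\sqrt{w(0)w(1)}}{w(0)+w(1)}\qquad\text{and}\qquad\frac{|w(0)-w(1)|}{w(0)+w(1)}
\]
over a random copy at $v$. One such copy can be simulated, to any inverse-polynomial accuracy, in time polynomial in $n$. Draw $M_v$ copies of $V$ and run \eqref{eq:sc} with the true bits along the path to $v$. By Hoeffding's inequality, $n^{10}$ samples give both parameters within $n^{-4}$, except with probability $e^{-\Omega(n^2)}$.

Grow $n$ independent trees using these estimates, and keep one that satisfies (a)--(c). These conditions can be read off the tree. Unless some estimate fails, the process agrees with one in which every label is valid. So by Lemma \ref{lem:tree}, this step fails with exponentially small probability.

Then sample the checksums. All of them work, except with probability $n\cdot n^{-6}$. This finishes the proof of Theorem \ref{thm:source}.

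\section{Prove Theorem \ref{thm:channel} by Chaining}

We send a shaped word uncoded, and send its compression in the next, shorter block. This is the chaining idea of \cite{BM11,MHU18}, used here with geometrically shrinking blocks.

\subsection{First choose some constants}

If $C=0$ or $n$ is bounded, enlarge $c$ and send nothing. Otherwise, let $Q$ be a capacity-achieving input distribution and discard the unused letters. Let $(X,Y)$ be the resulting input and output, and put
\[
H:=H(X),\qquad \theta:=H(X\mid Y)/H<1,\qquad t':=t+3\ln n.
\]
Then $C=(1-\theta)H$.

Let $\Delta:=\lceil N\delta_{c_1}(n)\rceil$ for a large constant $c_1$. For $4t'\le N'\le N$, Theorem \ref{thm:source} compresses $N'$ copies of $X$, with error probability $e^{-t'}$, into at most $\theta HN'+\Delta/2$ bits. Also, $\Delta$ exceeds any fixed multiple of $\log N$, of $t'\sqrt n$, and of $\sqrt{Nt'}$.

Choose $J=O(\log n)$ with $\theta^{J-1}\le1/n$. For a large constant $c_2$, define
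\[
N_1:=\lfloor(1-\theta)(N-c_2\Delta\log n)\rfloor,\qquad
N_{j+1}:=\Bigl\lceil\theta N_j+\frac{2\Delta+1}H\Bigr\rceil,\qquad
k_j:=\lfloor HN_j-\Delta\rfloor .
\]
For large $n$ we have $N_j\ge t'\sqrt n$ and $N_J=O(\Delta)$. We also have $\sum_{j\le J}N_j\le N_1/(1-\theta)+O(\Delta J)$. So $c_2$ can be chosen such that the $J$ blocks, together with the tail of length $O(\Delta)$ defined next, fit in $N$ channel uses. Any remaining uses are idle.

\subsection{Second describe the encoder}

Block $j$ has length $N_j$ and carries a \emph{payload} of $k_j$ bits. The first payload is the message.

Each block has a \emph{mask}, a random string of $O(N_j+\log N)$ bits that is part of the code. Add the zero-padded payload to the mask, and feed the sum to Lemma \ref{lem:shape}. This yields $(x_j,a_j)$, and $x_j$ is transmitted. The next payload consists of the compression of $x_j$ and the integer $a_j$. Its length is at most $\theta HN_j+\Delta$, so it fits in $k_{j+1}$ bits.

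The payload produced by block $J$ has $O(\Delta)$ bits. Pad it to at least $\Delta$ bits and send it in a \emph{tail}, using Spielman's theorem \cite{Spi96}. That theorem gives a constant $\alpha>0$ and polynomial-time constructible binary codes of constant rate, which are encoded and decoded in linear time and correct any fraction $\alpha$ of errors.

Since $C>0$, two input letters have different output laws. Repeating one of them a constant number of times sends a bit with error probability $\alpha'$, where $2(\alpha')^\alpha\le1/e$. A Spielman codeword of length $s\ge\Delta$ is then lost with probability at most $2^s(\alpha')^{\alpha s}\le e^{-s}\le e^{-t'}$.

\subsection{Third describe the decoder}

Decode the tail. Then, for $j=J,\dots,1$, use payload $j+1$ and the output of block $j$ to recover $x_j$ and $a_j$. Invert Lemma \ref{lem:shape} and remove the mask to obtain payload $j$. Abort if the data are inconsistent.

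\subsection{Fourth estimate the error probability}

Average over the masks. The $j$th mask is independent of the $j$th payload, so the stream is uniform. Hence the joint law of the input and output of block $j$ is at most twice that of $N_j$ independent copies of $(X,Y)$.

Block $j$ can fail in two ways. The decompressor may err, which has probability at most $2e^{-t'}$. Or fewer than $k_j$ bits may be read. By Lemma \ref{lem:shape}, this forces $-\log Q^{N_j}(x_j)<HN_j-\Delta+1$. By Hoeffding's inequality, that also has probability at most $2e^{-t'}$.

The mean error probability is therefore at most $(4J+1)e^{-t'}\le n^{-2}e^{-t}$. By Markov's inequality, the masks give $P\le e^{-t}$ with probability at least $1-n^{-2}$.

\subsection{Fifth we announce the code}

The code has length $N$ and carries $k_1\ge NC-O(\Delta\log n)$ bits. So $R\ge C-\delta_c(n)$. Encoding and decoding take time $O\bigl(\sum_jN_j+J\log N+\Delta\bigr)=O(N)$.

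Since $N_j/t'\ge\sqrt n$, the construction fails with probability at most $Jn^{-3/2}+n^{-2}\le1/n$. This finishes the proof of Theorem \ref{thm:channel}.

\section{Prove Theorem \ref{thm:converse} by Comparing Two Erasure Patterns}

Put $\varphi(z):=z(1-z)$ and $\gamma:=1/(12\log\ell)$.

\subsection{First bound one kernel}

Let a kernel of size $k$, with $2\le k\le\ell$, turn BEC$(z)$ into children with erasure probabilities $z_1,\dots,z_k$. We claim that
\begin{equation}\label{eq:one}
\sum_{j=1}^k\varphi(z_j)\ge2k\binom{2k}k4^{-k}\,\varphi(z)\ge k^{1/2+\gamma}\varphi(z).
\end{equation}

Let $S$ be the set of erased inputs. Child $j$ is erased exactly when row $j$ of the kernel, restricted to $S$, is independent of the earlier rows restricted to $S$. So exactly $|S|$ children are erased.

Let $S'$ be an independent copy of $S$. Child $j$ is erased under exactly one of $S$ and $S'$ with probability $2\varphi(z_j)$. Hence
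\[
2\sum_j\varphi(z_j)\ge\E\bigl||S|-|S'|\bigr|.
\]
The difference $|S|-|S'|$ has the law of $\sum_{i\le k}\beta_i\epsilon_i$, with all variables independent. Here $\beta_i$ is Bernoulli with mean $4\varphi(z)$, and $\epsilon_i$ equals $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Jensen's inequality over the $\beta_i$ gives
\[
\E\bigl||S|-|S'|\bigr|\ge4\varphi(z)\,\E\Bigl|\sum_i\epsilon_i\Bigr|=4\varphi(z)\,k\binom{2k}k4^{-k}.
\]
The last step is the mean absolute deviation of a Binomial$(2k,\frac12)$ variable. This proves the first inequality in \eqref{eq:one}.

The sequence $2\sqrt k\binom{2k}k4^{-k}$ increases, since its consecutive ratios are $(2k+1)/(2\sqrt{k(k+1)})>1$. At $k=2$ it equals $3/(2\sqrt2)>2^{1/12}\ge k^\gamma$. This proves the second inequality.

\subsection{Second cut the tree}

On each path from the root, take the first vertex that is a leaf or has $m_v\le t$. Call the set of these vertices $\mathcal C$. Each has $M_v\le\ell n$. Induction with \eqref{eq:one} gives $\sum_{v\in\mathcal C}M_v^{-1/2-\gamma}\varphi(z_v)\ge\varphi(z)$. Therefore
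\begin{equation}\label{eq:cut}
\sum_{v\in\mathcal C}\frac{\varphi(z_v)}{M_v}\ge(\ell n)^{-1/2+\gamma}\varphi(z).
\end{equation}

\subsection{Third estimate the rate}

The subtree at $v\in\mathcal C$, with its outer codes, defines a linear code of length $m_v$. Let $r_v$ be its redundancy. Conservation of capacity gives
\[
N(C-R)=\sum_{v\in\mathcal C}(r_v-m_vz_v).
\]
There are three cases.

If $r_v=m_v$, the term is $m_v(1-z_v)\ge m_v\varphi(z_v)$.

Suppose $1\le r_v<m_v\le t$. By the Singleton bound, the code has a nonzero word of weight at most $r_v+1$. If its support is erased, the decoder is stuck at the first leaf where this word has a nonzero component. So $z_v^{r_v+1}\le e^{-t}$. Since $z_v\ln(1/z_v)\le1/e$,
\[
2r_v\ge r_v+1\ge\frac t{\ln(1/z_v)}\ge e\,m_vz_v.
\]
The term is thus at least $(e/2-1)m_vz_v\ge m_v\varphi(z_v)/3$.

In the remaining case, either $r_v=0$ or $v$ is an unfrozen leaf. Then no leaf in the subtree is frozen. The term is at least $-m_vz_v\ge\frac13m_v\varphi(z_v)-\frac43m_vz_v$. By conservation of capacity and \eqref{eq:hyp}, the quantities $m_vz_v$ in this case sum to at most $t$.

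Altogether, $N(C-R)\ge\frac13\sum_{v\in\mathcal C}m_v\varphi(z_v)-\frac43t$. Divide by $N$ and apply \eqref{eq:cut}. This finishes the proof of Theorem \ref{thm:converse}.

\section{Application: To Reach the Hypotenuse}

\begin{cor}\label{cor:hyp}
Fix any discrete memoryless channel. The following are possible in time $cN$, where $c$ depends on the channel only.
\begin{enumerate}
\item For $0\le\beta'<1$ and $\beta'+2/\mu'=1$, and all large $N$,
\[
P\le\exp(-N^{\beta'}),\qquad R\ge C-N^{-1/\mu'+O(1/\log\log N)}.
\]
\item For each small $\varepsilon>0$ there is $n_\varepsilon=\varepsilon^{-2-O(1/\log\log(1/\varepsilon))}$ such that, for all $N\ge n_\varepsilon$,
\[
P\le\exp(-N/n_\varepsilon),\qquad R\ge C-\varepsilon.
\]
\end{enumerate}
\end{cor}
\begin{IEEEproof}
Apply Theorem \ref{thm:channel}. For 1), take $t=N^{\beta'}$. For 2), choose $n_\varepsilon$ with $\delta_c(n_\varepsilon)\le\varepsilon$ and take $t=N/n_\varepsilon$.
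\end{IEEEproof}

Part 1) extends \cite[Corollary 10]{WD18} from the BEC to all channels and lowers its time to $O(N)$. Part 2) gives a positive error exponent at a cost per symbol that does not depend on the gap.

Our kernels have size at most $\log n$. For kernels of polylogarithmic size, Theorem \ref{thm:converse} gives $C-R\ge n^{-1/2+\Omega(1/\log\log n)}$. So within tree codes of that kind, the form of the term $c/\log\log n$ cannot be improved.

\section{Further Implications}

\subsection{How Large Kernels Must Be}

Scaling exponent $2+\alpha$ is obtained in \cite{FHMV17,GRY19} with kernels of size $\exp(O(\alpha^{-1.01}))$. When kernels may vary across the tree, the right size is $\exp(\Theta(1/\alpha))$.

\begin{cor}
Fix $\ell\ge2$. On every binary-input symmetric channel, there are polar-like codes with kernels of size at most $\ell$, no outer codes, $P=O(N^{-2})$, and
\[
C-R\le N^{-1/2+c/\log\ell+o(1)},
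\]
where $c$ is absolute. On BEC$(z)$ with $0<z<1$, all such codes with $P\le1/e$ have $C-R=\Omega(N^{-1/2+1/(12\log\ell)})$.
\end{cor}
\begin{IEEEproof}
The lower bound is Theorem \ref{thm:converse} with $t=1$.

For the upper bound, round $\ell$ down to a power of two. Let $N$ be a power of two, and in this proof only let $n=N/\ell$. Grow the tree of Section \ref{sec:tree} from the channel with uniform input, using size $\ell$ at the root and at every middle vertex. All spans divide $N$.

Formula \eqref{eq:psi} holds as before, and now $b_v\le\log N/\log\ell$. So the tree has at most $N^{1/2+\log K/\log\ell+o(1)}$ vertices. Send messages on the good leaves and freeze the others. Then $P\le Nn^{-3}$. By \eqref{eq:basic} and \eqref{eq:chain}, $C-R\le n^{-3}+\#\{\text{cut leaves}\}/n$.
\end{IEEEproof}

\subsection{What the Table Does}\label{sec:table}

Take $\ell_0=4$ and evaluate \eqref{eq:sc} directly at the root. Parts (a) and (c) of Lemma \ref{lem:tree} are unchanged. The right side of \eqref{eq:g} is at most $\log(1+\Lambda)$. So Theorems \ref{thm:source} and \ref{thm:channel} hold without the table, in $O(N\log\log n)$ operations. This already improves on $O(N\log N)$ throughout the interior of the triangle.

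With kernels of bounded size, applied one at a time, that count is optimal.

\begin{prop}
Suppose a tree code over BEC$(z)$, $0<z<1$, satisfies \eqref{eq:hyp} and $C-R\le n^{-1/4}$. Let $z_*=\min(z,1-z)$. Then the leaves with $M_v\le\log n/(8\log(1/z_*))$ satisfy $\sum1/M_v\le3n^{-1/8}$. In particular, if the kernel sizes are bounded, the average depth of a leaf is $\Omega(\log\log n)$.
\end{prop}
\begin{IEEEproof}
At these leaves, both $z_v$ and $1-z_v$ are at least $z_*^{M_v}\ge n^{-1/8}$. By \eqref{eq:hyp}, the unfrozen leaves have $\sum z_v/M_v\le1/n$. By conservation of capacity, the frozen leaves then have $\sum(1-z_v)/M_v\le n^{-1/4}+1/n$. Add the two bounds.
\end{IEEEproof}

\section{Future Works}

The statement one would most like is $C-R=O(n^{-1/2})$, with the constant of random codes and an efficient decoder, on every channel. We have not proved it. Theorem \ref{thm:converse} disproves it for tree codes with kernels of size $n^{o(1)}$ whose size is at most $2^{\sqrt{\log n}/4}$, for example polylogarithmic. This limits trees rather than efficient coding, because random linear codes on the BEC are decoded by Gaussian elimination. For the binary symmetric channel the question remains open.

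Two smaller questions also remain. Our linear bound counts word operations, and we do not obtain Boolean circuits of linear size. Our construction is randomized, so the question in \cite{GRY19} is still open for deterministic algorithms.

\section{Conclusion}

A pruned tree has about $\sqrt{N/t}$ vertices, and error probability $e^{-t}$ costs about $t$ bits at each of them. This yields the whole triangle on every discrete memoryless channel, in linear time. The remaining factor in the gap has the form that channel trees with small kernels must lose.

\end{document}
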